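\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\begin{center}
{\bf THE LEAST NUMBER OF RECIPROCAL POWERS\\
THAT REPRESENT EVERY RESIDUE MODULO A PRIME}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip30pt

\centerline{\bf Abstract}

\noindent Let $N_k(p,X)$ be the least $N$ such that every residue class modulo
the prime $p$ is a sum of at most $N$ terms $1/x^k$ with $1\le x\le X$. We show
that for each fixed $k$ the counting lower bound is asymptotically exact,
$$
N_k(p,X)\ \sim\ \frac{\log p}{\log X},
$$
provided that $\log X/\log\log p\to\infty$ and $\log X=(\log p)^{o(1)}$. We
also show that $\log p/\log X$ remains the true order of magnitude up to
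$X=\exp((\log p)^{1-c})$, and is correct to within a factor $O(\log\log p)$ up
to $X=p^{1/(\log\log p)^2}$.

\baselineskip=15pt
\vskip30pt

\section*{I. Introduction}

For a prime $p$, an integer $k\ge1$ and $1\le X<p$, let $N_k(p,X)$ be the least
$N$ such that every residue class $a\pmod p$ can be written as
$$
a\ \equiv\ \frac1{x_1^k}+\cdots+\frac1{x_m^k}\pmod p,
\qquad m\le N,\quad 1\le x_i\le X.
$$
Erd\H os and Graham \cite{erdos} asked whether $N_1(p,p^\epsilon)$ is bounded
in terms of $\epsilon$. For large $p$, Shparlinski \cite{shparlinski} obtained
the bound $O(\epsilon^{-3})$ from Karatsuba's estimates \cite{karatsuba}, and
Glibichuk \cite{glibichuk} lowered this to $O(\epsilon^{-2})$. Croot
\cite{croot} used the sum-product theorem to show that $N_k(p,p^\epsilon)$ is
bounded for every $k$.

This leaves the question of how many terms are really needed. There are at most
$(X+1)^N$ sums, and so
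\begin{equation}\label{lower}
N_k(p,X)\ \ge\ \frac{\log p}{\log(X+1)},
\end{equation}
which is about $1/\epsilon$ when $X=p^\epsilon$. The arguments just mentioned
start by clearing denominators to show that short sums are distinct modulo $p$.
This produces only about $p^{1/2}$ residues (see also
\cite[Theorems 5 and 6]{bg}). The others are reached by multiplying such sums
together, which at least squares the number of terms.

We shall avoid these multiplications. Instead, we replace $a$ by a rational
number whose denominator has only small prime factors, and cancel many of these
primes with each term. The one deep result that we use, and only for $k>1$, is
the following estimate \cite[Theorem 5]{gr} (see also
\cite[Corollary 12.14]{ik}).

\begin{theorem}[Graham, Ringrose]\label{GR}
For every $\Delta>0$ there are $\xi,\nu>0$ with the following property. If
$\chi$ is a primitive character to a squarefree modulus $f>1$ having no prime
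factor greater than $f^\xi$, then the sum of $\chi$ over any $H\ge f^\Delta$
consecutive integers is $O_\Delta(Hf^{-\nu})$.
\end{theorem}

Our main result is that (\ref{lower}) is asymptotically an equality in a wide
range, for every $k$ and with no exceptional primes or residues.

\begin{theorem}\label{sharp}
For every integer $k\ge1$ and every $\gamma>0$ there are $A,\delta>0$ such that
if $p$ is a sufficiently large prime and
$(\log p)^A\le X\le\exp((\log p)^\delta)$, then
$$
(1-\gamma)\frac{\log p}{\log X}\ \le\ N_k(p,X)\ \le\
(1+\gamma)\frac{\log p}{\log X}.
$$
\end{theorem}

If we give up the sharp constant, we can take $X$ much larger.

\begin{theorem}\label{order}
There is an absolute constant $C$, and for every $k\ge1$ a number $A=A(k)$,
such that if the prime $p$ is sufficiently large in terms of $k$ and
$(\log p)^A\le X=p^\epsilon\le p^{1/(\log\log p)^2}$, then
$$
N_k(p,X)\ \le\ \frac{C}{\epsilon}\cdot\frac{\log\log p}{\log(1/\epsilon)}.
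$$
In particular, for fixed $0<c<1$ we have $N_k(p,X)\asymp_c\log p/\log X$ in the
range $(\log p)^A\le X\le\exp((\log p)^{1-c})$.
\end{theorem}

When $k=1$, the integers $x_i$ in both theorems can be taken to be distinct.
\bigskip

\noindent{\bf Comments.} These theorems require $\epsilon$ to tend to $0$ with
$p$, and they do not improve the known bounds for fixed $\epsilon$. The method
cannot do so, because all the $x_i$ that it uses divide a single integer of
size $p^{O(1)}$, which has only $p^{o(1)}$ divisors.

The closest earlier sharp result known to me is that of Tenenbaum and Yokota
\cite{ty}. They expand every $a/b\in(0,1)$ into at most
$(1+o(1))\log b/\log\log b$ unit fractions with denominators at most
$b(\log b)^{2+o(1)}$. Taking $b=p$ gives
$N_1(p,X)\le(1+o(1))\log p/\log\log p$ for $X=(\log p)^{2+o(1)}$. Theorem
\ref{order} is akin to the recent theorem that $a/b$ is a sum of
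$O(\log\log b)$ unit fractions with unrestricted denominators
\cite{openai,bloom}.

The idea of removing primes from a denominator by subtracting unit fractions
comes from the literature on Egyptian fractions; see Croot \cite{croot1} and
Martin \cite{martin}. The step which gives the constant $1$ in Theorem
\ref{sharp} is Lemma \ref{cover}, where we exploit the freedom to decide which
primes are removed together. Its proof compares a planted distribution with the
uniform one by a second moment, a familiar device in probabilistic
combinatorics.

\section*{II. Proof of Theorem \ref{sharp}}

By (\ref{lower}), we need only prove the upper bound. Fix $0<\eta\le1/(20k)$
and put $\delta=\eta/3$. We take $A$ large in terms of $k$ and $\eta$, and then
$p$ large. In this section implied constants may depend on $k$ and $\eta$, and
all estimates are uniform in $X$ and in the residue $a$. Write
$$
y=\log p,\qquad K=\frac{\log p}{\log X},
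$$
so that $K\ge y^{1-\delta}$.

We begin with a wasteful way of expanding a fraction, which we shall apply once
few primes remain in the denominator.

\begin{lemma}\label{binary}
Suppose that $M$ has $\omega$ distinct prime factors, and that every prime
power dividing $M$ is at most $Z$, where $Z\ge2$. If $1/2\le\rho<2$ and
$M^k\rho$ is an integer, then $\rho$ is a sum of $O_k((\omega+1)\log Z)$ terms
$1/x^k$, where each $x$ is at most $4Z^2$ and is divisible by at most one odd
prime. If $k=1$, these $x$ are distinct.
\end{lemma}

\noindent{\bf Proof of the Lemma.} Choose $s$ with $2Z\le2^s<4Z$. For each odd
prime power $d>1$ exactly dividing $M$, choose an integer $0\le j_d<d^k$ such
that $2^{ks}\rho-j_d/d^k$ has denominator coprime to $d$. Then
$$
j_1\ =\ 2^{ks}\rho-\sum_{d>1}\frac{j_d}{d^k}
$$
is an integer. The sum has fewer than $Z$ terms, so $0\le j_1<2^{ks+1}$.
Including $d=1$, we now have $\rho=\sum_d j_d/(2^sd)^k$. Write each $j_d$ in
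base $2^k$. A digit $c$ in position $i$, where $0\le i\le s$, contributes $c$
copies of $1/(2^{s-i}d)^k$. \hfill$\blacksquare$
\bigskip

Now put
$$
P=y^{1+\eta},\qquad B=\lceil3/\eta\rceil,\qquad
\ell=\left\lceil\frac{(1+\eta)\log p}{kB\log P}\right\rceil.
$$
Choose disjoint sets $\cP_1,\dots,\cP_B$, each consisting of $\ell$ primes from
$(P,2P]$, and let $\cP$ be their union. Thus $|\cP|=O(y/\log y)$. For
$S\subseteq\cP$, let $Q_S$ be the product of the primes in $S$. Writing
$R=Q_{\cP}$ and $R_b=Q_{\cP_b}$, we have
\begin{equation}\label{sizes}
p^{1+\eta}\le R^k\le p^2,\qquad R_b^k\le p^{\eta/2},\qquad
\sum_{q\in\cP}\frac1q\le y^{-\eta}.
\end{equation}
Also put
$$
t=\left\lfloor\frac{(1-7\eta)\log X}{k\log P}\right\rfloor,\quad
r=\lceil(k-1+6k\eta)t\rceil,\quad h=\lfloor y^{1-\eta}\rfloor,\quad
s_0=\lceil5/\eta\rceil.
$$
Since $A$ is large, we have $2\le t\le y^\delta$ and $r\le kt$.

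We shall represent $a$ by a fraction $U/R^k$, and subtract terms $1/(nQ_S)^k$,
each of which removes a set $S$ of $t$ primes from the denominator. The
cofactors $n$ must bring in few new primes between them. They are supplied by
the next lemma.

\begin{lemma}\label{cofactor}
There are a constant $C_1=C_1(k,\eta)$ and a random positive integer $n$,
always coprime to $R$, with the following properties.

{\rm(a)} We have $n\le y^{r+C_1}$. The least common multiple of the values of
$n$ has at most $rh+y^{2/3}$ distinct prime factors, and every prime power
dividing it is at most $y^{C_1+1}$.

{\rm(b)} If $T\subseteq\cP$ has $s$ elements, then $n$ lies in any given class
modulo $Q_T^k$ with probability at most $h^{-\min(ks,r)}$.

{\rm(c)} If $s\le s_0$, this probability is also at most
$(1+y^{-4})/\varphi(Q_T^k)$.
\end{lemma}

\noindent{\bf Proof of the Lemma.} We take $n=n'n''$ with $n',n''$ independent.
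As $rh=o(y/\log y)$, there are $r$ disjoint sets of $h$ primes not exceeding
$y$. Let $n'$ be the product of one prime from each set, chosen uniformly and
independently.

To construct $n''$, let $W=\lceil y^{2ks_0+1}\rceil$, and consider the
non-principal characters $\chi$ to the moduli $m=Q_T^k$ with $|T|\le s_0$. Here
$m\le y^{2ks_0}$, so there are at most $W^2$ such characters, and the mean of
each on $[1,W]$ is at most $1/y$ in absolute value. By (\ref{sizes}), its mean
over the integers in $[1,W]$ coprime to $R$ is at most $3y^{-\eta}$ in absolute
value. Sample $J=\lceil y^{1/2}\rceil$ of these integers uniformly and
independently. By Hoeffding's inequality, the sample mean of $\chi$ differs
from the true mean by more than $y^{-1/5}$ with probability at most
$4\exp(-y^{1/10}/4)$. We may therefore fix $w_1,\dots,w_J\le W$, coprime to
$R$, such that
$$
\Bigl|\frac1J\sum_{j=1}^J\chi(w_j)\Bigr|\ \le\ y^{-\eta/2}
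$$
for all these characters. Let $n''$ be the product of
$r_0=\lceil(4ks_0+8)/\eta\rceil$ independent uniform selections from this list.
By orthogonality, for each of our moduli $m$ and every integer $c$,
$$
\varphi(m)\Pr(n''\equiv c\bmod m)\ \le\ 1+my^{-\eta r_0/2}\ \le\ 1+y^{-4}.
$$
Conditioning on $n'$ gives (c).

Choose $C_1$ with $W^{r_0}\le y^{C_1}$. Then (a) holds, because $n'$ is
squarefree and the $w_j$ have $O(J\log y)$ prime factors in all.

For (b), put $j=\min(ks,r)$, and condition on $n''$ and on all but $j$ of the
factors of $n'$. The product of the remaining $j$ primes is at most
$y^j\le Q_T^k$, and so it is determined by its class modulo $Q_T^k$. It takes
each of its values with probability $h^{-j}$. \hfill$\blacksquare$
\bigskip

For $\cQ\subseteq\cP$, let
$G(\cQ)=\prod_{q\in\cQ}({\mathbb Z}/q^k{\mathbb Z})^\times$. We call
$u=(u_q)\in G(\cQ)$ {\it coverable} if there are disjoint $t$-element sets
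$S_1,\dots,S_m\subseteq\cQ$, whose union omits fewer than $th$ elements of
$\cQ$, and values $n_1,\dots,n_m$ of $n$, such that
\begin{equation}\label{match}
u_q\ \equiv\ n_i\,(Q_{S_i}/q)\pmod{q^k}\qquad\mbox{for all }q\in S_i,\
1\le i\le m.
\end{equation}
When $t$ is large, $n$ has far too few values for us to solve (\ref{match})
with the sets $S_i$ chosen in advance. The choice of these sets makes up the
shortfall.

\begin{lemma}\label{cover}
For every $\cQ\subseteq\cP$, the proportion of $u\in G(\cQ)$ that are not
coverable is at most $1/y$.
\end{lemma}

\noindent{\bf Proof of the Lemma.} Call this proportion $\beta(\cQ)$. If
$|\cQ|<th$ then $\beta(\cQ)=0$, so suppose that $|\cQ|\ge th$.

Define a random element $\tilde u\in G(\cQ)$ as follows. Choose a $t$-element
set $S\subseteq\cQ$ uniformly, and choose $n$ independently as in Lemma
\ref{cofactor}. Put $\tilde u_q=n(Q_S/q)$ for $q\in S$, and choose the other
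coordinates uniformly and independently. We claim that $\tilde u$ is nearly
uniform.

Let $F(u)=|G(\cQ)|\Pr(\tilde u=u)$. The mean of $F^2$ is $|G(\cQ)|$ times the
probability that two independent copies of $\tilde u$ are equal. Suppose these
come from $(S,n)$ and $(S^*,n^*)$, and put $T=S\cap S^*$. At each $q\notin T$
at least one of the copies is uniform, so they agree there with probability
$1/\varphi(q^k)$, independently for different $q$. They agree on $T$ exactly
when
$$
nQ_{S\setminus T}\ \equiv\ n^*Q_{S^*\setminus T}\pmod{Q_T^k}.
$$
Given $S,S^*$ and $n^*$, this confines $n$ to one class. Hence
$$
\E_uF(u)^2\ \le\ \E_{S,S^*}\Bigl[\varphi(Q_T^k)\max_c
\Pr(n\equiv c\bmod Q_T^k)\Bigr].
$$
For $s\le t$ we have
$$
\Pr(|T|=s)\le\binom ts\Bigl(\frac t{|\cQ|}\Bigr)^s\le\Bigl(\frac th\Bigr)^s,
\qquad\min(ks,r)\ge(k-1+6k\eta)s.
$$
Using (c) when $|T|\le s_0$, and (b) otherwise, we obtain
$$
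\E_uF(u)^2\ \le\ 1+y^{-4}+\sum_{s>s_0}
\left(\frac{t(2P)^k}{h^{k+6k\eta}}\right)^s.
$$
The quantity in parentheses is at most $y^{-\eta}$, since
$$
\delta+k(1+\eta)-(k+6k\eta)(1-\eta)\ =\ \delta-4k\eta+6k\eta^2\ <\ -3\eta.
$$
So the sum is at most $y^{-4}$. As $F$ has mean $1$, it follows that
$\E_u(F(u)-1)^2\le2y^{-4}$. By the Cauchy--Schwarz inequality, the
probabilities of any event under the law of $\tilde u$ and under the uniform
law differ by at most $\frac12\E_u|F(u)-1|\le y^{-2}$.

Now $\tilde u$ is coverable whenever its restriction to $\cQ\setminus S$ is
coverable. Given $S$ and $n$, that restriction is exactly uniform. Therefore
$$
\beta(\cQ)\ \le\ y^{-2}+\max_{S\subseteq\cQ,\ |S|=t}\beta(\cQ\setminus S),
$$
and induction gives $\beta(\cQ)\le|\cQ|y^{-2}\le1/y$. \hfill$\blacksquare$
\bigskip

Lemma \ref{cover} concerns almost all $u$, whereas we must represent every
residue $a$. We bridge this gap by using the many fractions $U/R^k$ that are
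congruent to $a$. Let $\cU$ be the set of integers $U\in[R^k,2R^k)$ such that
$U\equiv aR^k\pmod p$ and $U$ is a non-zero $k$th power modulo every $q\in\cP$.
Let $\Gamma_b$ be the group of $k$th powers of units modulo $R_b^k$. By
Hensel's lemma, each $U\in\cU$ reduces to an element of $\Gamma_b$.

\begin{lemma}\label{lift}
The set $\cU$ is non-empty, and for each $1\le b\le B$, every class in
$\Gamma_b$ contains $(1+o(1))|\cU|/|\Gamma_b|$ of its elements.
\end{lemma}

\noindent{\bf Proof of the Lemma.} Fix $c\in\Gamma_b$. The integers
$U\in[R^k,2R^k)$ with $U\equiv aR^k\pmod p$ and $U\equiv c\pmod{R_b^k}$ form an
arithmetic progression $I$ with $H+O(1)$ terms, where
$H=R^k/(pR_b^k)\ge p^{\eta/2}$. Put $R'=R/R_b$. Let $\chi$ run over the
characters modulo $R'$ whose $k$th power is principal, and let
$g\le k^{|\cP|}$ be their number. Then
$$
|I\cap\cU|\ =\ \frac1g\sum_\chi\sum_{U\in I}\chi(U).
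$$
If $\chi$ is induced by the primitive character $\chi^*$ of conductor $f$, then
$$
\sum_{U\in I}\chi(U)\ =\ \sum_{d\mid R'/f}\mu(d)
\sum_{U\in I,\ d\mid U}\chi^*(U).
$$
For $f=1$ this is $H\varphi(R')/R'+O(2^{|\cP|})$, which is $(1+o(1))H$ by
(\ref{sizes}).

Suppose that $f>1$. The inner sum is over a progression whose difference is
coprime to $f$. Up to a factor of modulus $1$, it is therefore a sum of
$\chi^*$ over $H/d+O(1)$ consecutive integers. If either $f$ or the number of
terms is at most $p^{\eta/4}$, it is at most $p^{\eta/4}$ in absolute value.
Otherwise Theorem \ref{GR} applies with $\Delta=\eta/8$, since $f\le p^2$ and
the prime factors of $f$ are at most $2P=f^{o(1)}$. In all cases the inner sum
is $O(Hp^{-\sigma})$ for some $\sigma=\sigma(\eta)>0$.

There are at most $(2k)^{|\cP|}=p^{o(1)}$ pairs $(\chi,d)$. Hence
$|I\cap\cU|=(1+o(1))H/g$, uniformly in $c$. \hfill$\blacksquare$
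\bigskip

We can now finish the proof. Send $u\in G(\cP_b)$ to the class $c\in\Gamma_b$
defined by
$$
c\,u_q^k\ \equiv\ (R/q)^k\pmod{q^k}\qquad(q\in\cP_b).
$$
This map is onto, and its fibres have equal size. By Lemma \ref{cover}, all but
a proportion $1/y$ of $\Gamma_b$ is the image of a coverable $u$. By Lemma
\ref{lift}, and since $B$ is bounded, some $U\in\cU$ reduces to such an image
for every $b$.

Fix this $U$. Collect the sets $S_i$ and cofactors $n_i$ from all $B$ blocks,
and put $x_i=n_iQ_{S_i}$. For $q\in S_i$, (\ref{match}) gives
$U(x_i/q)^k\equiv(R/q)^k\pmod{q^k}$, so that
$$
\frac U{R^k}-\frac1{x_i^k}\ =\ \frac1{q^k}
\left(\frac U{(R/q)^k}-\frac1{(x_i/q)^k}\right)
$$
has denominator coprime to $q$. No other $x_j$ is divisible by $q$. It follows
that the denominator of
$$
\rho\ =\ \frac U{R^k}-\sum_i\frac1{x_i^k}
$$
divides $M^k$, where $M$ is the least common multiple of the $n_i$ and of the
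primes of $\cP$ lying in no $S_i$. Also $1/2\le\rho<2$, by (\ref{sizes}).

The number of primes dividing $M$ is at most
$Bth+rh+y^{2/3}=O(y^{1-2\eta/3})$. By Lemma \ref{binary} with $Z=y^{C_1+2}$,
the number $\rho$ is a sum of
$$
O(y^{1-2\eta/3}\log y)\ =\ o(K)
$$
terms $1/x^k$ with $x\le4Z^2$, and $4Z^2\le X$ if $A$ is large.

It remains to bound the size and the number of the $x_i$. We have
$t+r\le k(1+6\eta)t+1$ and $(1+6\eta)(1-7\eta)<1-\eta$. So, for large $A$,
$$
x_i\ \le\ (2P)^ty^{r+C_1}\ \le\ (2P)^{k(1+6\eta)t}y^{C_1+1}\ \le\
X^{1-\eta}y^{C_1+1}\ \le\ X.
$$
For large $A$ we also have $t\ge(1-8\eta)\log X/(k\log P)$, and so the number
of $x_i$ is at most
$$
\frac{|\cP|}t\ \le\ \frac{1+\eta+o(1)}{1-8\eta}\,K.
$$
If $\eta$ is small in terms of $\gamma$, we have thus written $U/R^k$ as a sum
of at most $(1+\gamma)K$ terms $1/x^k$ with $x\le X<p$. Reducing modulo $p$
gives the required representation of $a$. The $x_i$ are distinct and each is
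divisible by at least two odd primes, so when $k=1$ no term is repeated.
\hfill$\blacksquare$

\section*{III. Proof of Theorem \ref{order}}

We keep the notation $y=\log p$ and $K=\log p/\log X=1/\epsilon$, so that now
$(\log y)^2\le K\le y$. The other parameters are chosen afresh. Take $A=28800k$
and
$$
Y=y^{20},\qquad h=\lceil K^{1/3}\rceil,\qquad\kappa=\frac{\log Y}{\log h}.
$$
For large $p$ we have $16\le h\le y$ and $20\le\kappa\le60\log y/\log K$.

This time we group the primes in the denominator arbitrarily, and spend $15$
terms on each group. The cofactors will bring in at most half as many primes as
we remove, and so the process can be repeated.

\begin{lemma}\label{exchange}
Let $\cQ\subseteq\cE$ be sets of at most $y$ primes from $(Y,2Y]$. Let $t\ge1$
be an integer, let $r=\lceil4kt\kappa\rceil$, and suppose that $2rh\le y$. Then
there is a set $\cQ'$ of $2rh$ primes from $(Y,2Y]$, disjoint from $\cE$, with
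the following property. If $Q$ is a product of at most $t$ distinct primes of
$\cQ$, then every class modulo $Q^k$ has the form
$n_1^{-k}+\cdots+n_{15}^{-k}$, where the $n_i$ are distinct and each is a
product of $2r$ distinct primes of $\cQ'$.
\end{lemma}

\noindent{\bf Proof of the Lemma.} There are at least $y^{19}$ primes in
$(Y,2Y]$ outside $\cE$. Fill an array with $2r$ rows and $h$ columns with
independent uniform choices from these primes. With probability $1-o(1)$ the
entries are distinct. Given the array, choose one position in each row,
uniformly and independently. Let $v$ be the product of the entries chosen in
the first $r$ rows, and $w$ the product of the others.

Let $f$ be a product of $s$ primes of $\cQ$, with repetition allowed, where
$1\le s\le kt$. Let $c_v(f)$ be the probability, given the array, that two
independent copies $v,v^*$ have the same $k$th power modulo $f$. Define
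$c_w(f)$ similarly. We estimate the mean of $c_v(f)$ over all arrays.

Since $r\ge2s$, the positions defining $v$ and $v^*$ differ in fewer than $s$
rows with probability at most
$$
2^rh^{-r/2}\ \le\ h^{-r/4}\ \le\ Y^{-kt}\ \le\ y^{-20s}.
$$
Otherwise, pick $s$ rows in which they differ, and fix every entry of the array
except the $s$ entries that $v$ uses in these rows. The congruence confines the
product of these $s$ entries to at most $k^s$ classes modulo $f$. The product
is at most $2^sf$, so it has at most $(2k)^s$ possible values. Each value comes
from at most $s!\le y^s$ ordered choices. The congruence therefore holds with
probability at most $(2ky/y^{19})^s\le y^{-17s}$.

Thus $c_v(f)$ has mean at most $2y^{-17s}$, and so does $c_w(f)$. For each $s$
there are at most $y^s$ choices of $f$. By Markov's inequality, with
probability at least $1-4\sum_{s\ge1}y^{-s}$ we have
$$
c_v(f),\ c_w(f)\ \le\ y^{-15s}\qquad\mbox{for all such }f.
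$$
Fix an array with this property and with distinct entries, and let $\cQ'$ be
its set of entries.

Write $e(z)=e^{2\pi iz}$, and let a bar denote inversion modulo $f$. For
$(b,f)=1$, the Cauchy--Schwarz inequality and Parseval's identity give the
usual bilinear estimate
$$
\left|\E\,e\!\left(\frac{b\,\overline v^{\,k}\,\overline w^{\,k}}f\right)\right|
\ \le\ \bigl(f\,c_v(f)\,c_w(f)\bigr)^{1/2}\ \le\ (2y^{-10})^{s/2}\ \le\ f^{-1/5}.
$$
This applies to every divisor $f>1$ of $Q^k$. Let $n_1,n_2,\dots$ be
independent copies of $vw$. By Fourier inversion, for $j\ge13$ the sum
$n_1^{-k}+\cdots+n_j^{-k}$ lies in any given class modulo $Q^k$ with
probability
$$
\frac1{Q^k}\Bigl(1+O\Bigl(\sum_{f>Y}f^{1-j/5}\Bigr)\Bigr)\ =\
\frac{1+o(1)}{Q^k}.
$$
The case $j=15$ gives a representation of every class. By the case $j=13$, the
representations in which two of the $n_i$ coincide have total probability
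$O(h^{-2r}Q^{-k})=o(Q^{-k})$, and so they may be discarded.
\hfill$\blacksquare$
\bigskip

Let $\cQ_0$ be a set of $\ell_0=\lceil y/(k\log Y)\rceil$ primes from $(Y,2Y]$,
with product $R$. Then $R^k\ge p$, so there is an integer $U\in[R^k,2R^k)$ with
$U\equiv aR^k\pmod p$. Put $\rho_0=U/R^k$ and
$$
t_*=\frac{\log X}{12k\kappa\log Y},\qquad\ell_*=20k\kappa h.
$$
We note that $t_*\ge1$. Indeed, if $K\ge y^{1/2}$ then $\kappa\le120$, and this
follows from the choice of $A$. If $K<y^{1/2}$ then $\log X>y^{1/2}$, while
$\kappa\log Y=O(\log^2y)$.

Suppose that the denominator of $\rho_j$ divides $\prod_{q\in\cQ_j}q^k$, where
$\ell_j=|\cQ_j|\ge\ell_*$. Apply Lemma \ref{exchange} with
$$
\cQ=\cQ_j,\qquad\cE=\cQ_0\cup\cdots\cup\cQ_j,\qquad
t=\lfloor\min(t_*,\ell_j/\ell_*)\rfloor,
$$
and call the resulting set $\cQ_{j+1}$. Since $r\le5kt\kappa$, we have
$\ell_{j+1}=2rh\le\ell_j/2$. In particular $|\cE|\le2\ell_0\le y$, and the
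hypotheses of the lemma hold at every stage.

Split $\cQ_j$ into $\lceil\ell_j/t\rceil\le4(\ell_j/t_*+\ell_*)$ groups of at
most $t$ primes. For a group with product $Q$, choose $n_1,\dots,n_{15}$ with
$$
n_1^{-k}+\cdots+n_{15}^{-k}\ \equiv\ Q^k\rho_j\pmod{Q^k}.
$$
Subtract all the terms $1/(Qn_i)^k$, for all the groups, from $\rho_j$, and
call the result $\rho_{j+1}$. Its denominator divides
$\prod_{q\in\cQ_{j+1}}q^k$. The terms are admissible, because
$$
Qn_i\ \le\ (2Y)^{t+2r}\ \le\ Y^{12kt\kappa}\ \le\ X.
$$

After at most $2\log y$ stages we reach a $j$ with $\ell_j<\ell_*$. By then we
have subtracted at most $15y$ terms, each less than $1/Y$, and so
$1/2\le\rho_j<2$. Lemma \ref{binary}, with $Z=2Y$, expands $\rho_j$ into
$O_k(\ell_*\log y)$ terms $1/x^k$ with $x\le16Y^2\le X$. The total number of
terms in our expansion of $U/R^k$ is therefore at most
$$
120\,\ell_0/t_*+O_k(\ell_*\log y).
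$$
Here $\ell_0/t_*\le24\kappa K$. Since $\log y\le K^{1/2}$, we also have
$\ell_*\log y=O_k(\kappa K^{5/6})$. Reducing modulo $p$, we conclude that for
$p$ large in terms of $k$,
$$
N_k(p,X)\ \le\ 3000\,\kappa K\ \le\ 180000\,\frac{K\log y}{\log K}.
$$
Finally, the sets $\cQ_j$ are disjoint, so each integer $Qn_i$ determines its
stage, its group and its cofactor. It is also divisible by more than one odd
prime. Hence no term is repeated when $k=1$. \hfill$\blacksquare$

\end{document}
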